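\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Recognizing monodromy groups of Lefschetz fibrations is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $g\geq 24$ no algorithm decides whether finitely many Dehn twists on a closed surface of genus $g$ generate the monodromy group of a Lefschetz fibration over the sphere. For every $g\geq 3$, no algorithm decides whether a finitely generated subgroup of the mapping class group contains such a monodromy group. This answers the algorithmic form of the inverse monodromy problem in the negative. The first result rests on a sign constraint for Dehn twists acting on a quotient of the surface group that splits over $\Z$. This obstruction cannot be seen in any finite quotient of the mapping class group, or modulo any term of the Johnson filtration.
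\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

After blowing up, every closed symplectic $4$-manifold is the total space of a Lefschetz fibration over $S^2$ \cite{donaldson}. A fibration with fibers of genus $g\geq 2$ is encoded by a \emph{positive relation}
\[
T_{c_1}T_{c_2}\cdots T_{c_n}=1\in\Mod(\Sigma_g),\qquad n\geq 1,
\]
among right-handed Dehn twists, and every positive relation encodes a fibration. We call a subgroup of $\Mod(\Sigma_g)$ a \emph{monodromy group} if it is generated by the twists appearing in some positive relation.

Several natural subgroups contain no monodromy group. Examples are the Torelli group \cite[Appendix]{ABKP}, the stabilizer of a multicurve \cite{smith-disc}, and the handlebody group \cite{baykur-hirose}. These results are special cases of the following inverse problem.

\begin{question}\label{q:main}
Which subgroups of $\Mod(\Sigma_g)$ are monodromy groups, and which contain one? Can this be decided from a finite generating set?
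\end{question}

We show that neither property can be decided. Throughout, $g$ is fixed and mapping classes are given as words in a fixed generating set.

\begin{thm}\label{thm:is}
Let $g\geq 24$. There is no algorithm that takes finitely many Dehn twists in $\Mod(\Sigma_g)$ and decides whether they generate a monodromy group.
\end{thm}

\begin{thm}\label{thm:contains}
Let $g\geq 3$. There is no algorithm that takes finitely many elements of $\Mod(\Sigma_g)$ and decides whether the subgroup they generate contains a monodromy group. This remains true for subgroups that contain the Torelli group.
\end{thm}

The proof of Theorem \ref{thm:is} also shows that the usual approximations to $\Mod(\Sigma_g)$ cannot characterize monodromy groups. Let $\mathcal J_k$ be the $k$th term of the Johnson filtration, so that $\mathcal J_1$ is the Torelli group.

\begin{thm}\label{thm:dense}
Let $g\geq 24$. There are a monodromy group $K\leq\Mod(\Sigma_g)$ and a separating curve $c$ with the following properties.
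\begin{enumerate}[(a)]
\item $K$ has infinite index, but it maps onto every finite quotient of $\Mod(\Sigma_g)$ and onto $\Mod(\Sigma_g)/\mathcal J_k$ for every $k$.
\item $\langle K,T_c\rangle$ is not a monodromy group.
\end{enumerate}
\end{thm}

\begin{rmk}[On obstructions]
A positive answer to either question can be certified by a positive relation together with some identities between words. So the difficulty lies in the negative answers. Theorems \ref{thm:is} and \ref{thm:contains} say that no recursively enumerable family of obstructions is complete. They do not rule out a structural description that is not effective.
\end{rmk}

\begin{rmk}[On the membership problem]
The subgroup membership problem for $\Mod(\Sigma_g)$ is unsolvable, but this does not directly imply our theorems. Many proper subgroups are monodromy groups, so it is not enough to show that some particular positive relation is missing from a subgroup. We need to control all the Dehn twists that the subgroup contains.
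\end{rmk}

\subsection{A road map to the proofs}
Both proofs are reductions from the word problem in a fixed group $\Lambda$. For Theorem \ref{thm:is}, a word $u$ in $\Lambda$ determines a group $G_u$ that is trivial exactly when $u=1$. From $G_u$ we build a monodromy group $K_u$, and we set $\Gamma_u=\langle K_u,T_c\rangle$ for a fixed curve $c$.

\medskip\noindent\textbf{Twists and splittings.}
When $u\neq1$, the group $\Gamma_u$ acts on a quotient $Q=A*_{\Z}B$ of $\pi_1(\Sigma_g)$ built from four copies of $G_u$. It acts through powers of the twist automorphism of the splitting. We show that all Dehn twists that act nontrivially act by the same power, which is read off from the image of $[\Sigma_g]$ in $H_2(Q)$. Such twists cannot appear in a positive relation in $\Gamma_u$. Since $T_c$ is one of them, $\Gamma_u$ is not a monodromy group.

\medskip\noindent\textbf{Pushing the feet of a handle.}
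Pushing the two feet of a handle around two disjoint one-holed tori gives an action of $F_2\times F_2$. Mihailova's fiber product over $G_u$ is the subgroup that preserves a homomorphism to $G_u$. If $G_u$ is trivial, these pushes and one more twist generate the mapping class group of a genus-$3$ subsurface.

\medskip\noindent\textbf{Twisted fiber sums.}
The pushes must be turned into vanishing cycles. We use the Matsumoto--Cadavid--Korkmaz relation, whose monodromy group contains an involution $\eta$. Summing it with its conjugate by a push $\psi$ puts $[\psi,\eta]$ in the monodromy group. When $u=1$, these commutators let us show that $K_u=\Gamma_u$.

\medskip\noindent\textbf{Removing transvections.}
For Theorem \ref{thm:contains} we work in $\Sp(2g,\Z)$. We couple the homological monodromy of a fixed fibration with a fiber product acting on its invariant subspace. The result contains that monodromy if $u=1$, and contains no primitive transvection if $u\neq1$.

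\subsection{Previous work}
Auroux \cite{auroux} raised several decision problems about Dehn twist factorizations, including the Hurwitz problem. We have not found a treatment of the algorithmic part of Question \ref{q:main} in the literature. For other undecidable problems about subgroups of mapping class groups, see Bridson \cite{bridson} and Kazachkov \cite{kazachkov}. Baykur--Margalit \cite{baykur-margalit} and Baykur--Hirose \cite{baykur-hirose} show that the Torelli and handlebody groups do occur over bases of higher genus.

Several of our tools are classical. The fiber product is due to Mihailova \cite{mihailova}, and combining it with the Adian--Rabin construction is an idea of Miller \cite{miller-book}. The central extension in Section \ref{sec:contains} is in the spirit of Gordon's work on undecidability of $H_2$ \cite{gordon}. Choosing vanishing cycles in the kernel of a homomorphism from the surface group goes back to Amor\'os--Bogomolov--Katzarkov--Pantev \cite{ABKP}. Banerjee \cite{banerjee} uses fundamental groups to obstruct finite index monodromy. Korkmaz \cite{korkmaz,korkmaz-groups} used twisted sums of the Matsumoto--Cadavid--Korkmaz fibration to prescribe fundamental groups. Lee--Serv\'an \cite{lee-servan} studied the monodromy groups of its partial conjugates through commutators with the conjugating element.

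\subsection{Questions}
Our methods leave the following cases open.

\begin{question}
Does Theorem \ref{thm:contains} hold when the generators are required to be Dehn twists?
\end{question}

\begin{question}
Does Theorem \ref{thm:is} hold for $2\leq g\leq 23$? Does Theorem \ref{thm:contains} hold for $g=2$?
\end{question}

\subsection{Organization of the paper}
Section \ref{sec:background} collects the results we quote. Section \ref{sec:sign} proves the sign constraint, and Section \ref{sec:block} constructs the handle-pushing groups. Theorems \ref{thm:is} and \ref{thm:dense} are proved in Section \ref{sec:sums}. Theorem \ref{thm:contains} is proved in Section \ref{sec:contains}, which depends only on Section \ref{sec:background}.

\section{Lefschetz fibrations and decision problems}\label{sec:background}

\subsection{Monodromy groups and Dehn twists}
A \emph{Dehn twist} is always a right-handed twist about an essential simple closed curve. Lefschetz fibrations have base $S^2$, are relatively minimal, and have at least one critical point. For $g\geq2$ they correspond to positive relations \cite{kas,matsumoto}. We write $[x,y]=xyx^{-1}y^{-1}$, and $\nc{S}$ denotes the normal closure of $S$.

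\begin{lem}\label{lem:basic}
Let $\Gamma\leq\Mod(\Sigma_g)$ be a monodromy group.
\begin{enumerate}[(a)]
\item \label{basic-hom} If $\theta:\Gamma\to\Z$ is a homomorphism that is nonnegative on every Dehn twist in $\Gamma$, then $\theta=0$.
\item \label{basic-nonsep} \emph{(Smith \cite[Appendix]{ABKP})} $\Gamma$ contains a twist about a nonseparating curve.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of \ref{basic-hom}]
Apply $\theta$ to a positive relation whose factors generate $\Gamma$. The terms are nonnegative and sum to zero, so they all vanish.
\end{proof}

If two curves $x$ and $y$ meet once, the braid relation gives $T_xT_yT_x^{-1}=T_y^{-1}T_xT_y$. Hence
\begin{equation}\label{eq:braid}
T_x\in\langle T_y,\ T_xT_yT_x^{-1}\rangle .
\end{equation}

We use the \emph{Lickorish curves} on a surface of genus $k$ with at most one boundary component \cite[Section 4.4]{farb-margalit}. They consist of meridians $m_1,\dots,m_k$, longitudes $l_1,\dots,l_k$, and connecting curves $n_1,\dots,n_{k-1}$. The curve $l_i$ meets each of $m_i,n_{i-1},n_i$ once, and there are no other intersections. The curves $m_i,n_i,m_{i+1}$ bound a pair of pants. The twists about the Lickorish curves generate the mapping class group, and this group is perfect if $k\geq3$ \cite[Section 5.1]{farb-margalit}.

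\subsection{The Matsumoto--Cadavid--Korkmaz relation}

\begin{thm}[{Matsumoto \cite{matsumoto}, Cadavid \cite{cadavid}, Korkmaz \cite[Theorem 3.4, Section 5]{korkmaz}}]\label{thm:mck}
Let $g\geq2$ and $h=\lfloor g/2\rfloor$. There are essential simple closed curves $v_1,\dots,v_\nu$ in $\Sigma_g$ with the following properties.
\begin{enumerate}[(a)]
\item The product $T_{v_1}\cdots T_{v_\nu}$ is the class of an involution $\eta$ with quotient of genus $h$. It has two fixed points if $g$ is even and four if $g$ is odd.
\item $\pi_1(\Sigma_g)/\nc{v_1,\dots,v_\nu}\cong\pi_1(\Sigma_h)$.
\end{enumerate}
\end{thm}

For even $g$, a direct proof of (a) is also given in \cite[Appendix A]{lee-servan}. We call $(T_{v_1}\cdots T_{v_\nu})^2=1$ the \emph{MCK relation}.

Let $\varpi:\Sigma_g\to\Sigma_h$ be the quotient by $\eta$. An involution with fixed points is determined up to conjugacy by the number of fixed points. So there is a disk $D\subset\Sigma_h$, containing the branch points, outside of which the double cover $\varpi$ is trivial. The preimage of $D$ is an annulus if $g$ is even and a two-holed torus if $g$ is odd.

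\begin{lem}\label{lem:mck-kernel}
If $g\geq4$, then $\varpi_*:\pi_1(\Sigma_g)\to\pi_1(\Sigma_h)$ is surjective and kills every $v_i$.
\end{lem}
\begin{proof}
Place the base point at a fixed point of $\eta$. Let $\lambda:\pi_1(\Sigma_g)\to\Pi$ be the quotient by $\nc{v_1,\dots,v_\nu}$. Each $T_{v_i}$ induces the trivial outer automorphism of $\Pi$, so $\eta_*$ induces conjugation by some $x\in\Pi$. Then $x^2$ is central. Since $\Pi$ is centerless and torsion-free, $x=1$.

It follows that $\lambda$ extends to the orbifold group $\pi_1(\Sigma_g)\rtimes\langle\eta_*\rangle$. The extension kills all torsion, so $\lambda=\bar\lambda\circ\varpi_*$ for a surjection $\bar\lambda:\pi_1(\Sigma_h)\to\Pi$. Surface groups are Hopfian, so $\bar\lambda$ is an isomorphism.
\end{proof}

\subsection{Input from group theory}
Fix a finitely presented torsion-free group $\Lambda$ with unsolvable word problem \cite{collins-miller}.

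\begin{lem}\label{lem:AR}
From a word $u$ in the generators of $\Lambda$ one can compute a finite presentation $G_u=\langle \xi,\zeta\mid R_u\rangle$ such that:
\begin{enumerate}[(a)]
\item $G_u$ is trivial if and only if $u=1$ in $\Lambda$;
\item $G_u$ is torsion-free and has no nontrivial finite quotient.
\end{enumerate}
\end{lem}
\begin{proof}
We use Miller's form of the Adian--Rabin construction \cite[Lemma 3.6 and its proof]{miller-survey}. From a finitely presented group $L$ and a word $y$, it computes a finite presentation of a group $L_y$ that receives a homomorphism from $L$. The group $L_y$ is generated by two explicit words and is normally generated by $y$. If $y\neq1$ in $L$, then $L_y$ is an amalgamated product of $L*F_2$ and $F_2$.

Let $J$ be Higman's group \cite{higman}, which is finitely presented, torsion-free and infinite, and has no nontrivial finite quotient. Fix $1\neq j\in J$, and put $L=\Lambda*J$, $y=[u,j]$ and $G_u=L_y$. Then $y=1$ exactly when $u=1$. If $y=1$ then $G_u$ is trivial. Otherwise $G_u$ is nontrivial and torsion-free. The element $y$ dies in every finite quotient, so every finite quotient of $G_u$ is trivial. Tietze moves give a presentation on the two generators.
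\end{proof}

Let $G=\langle X\mid R\rangle$ be a finite presentation and let $F$ be the free group on $X$. The \emph{fiber product}
\[
M(G)=\{(y,y')\in F\times F : y=y'\text{ in }G\}
\]
is generated by the elements $(x,x)$ for $x\in X$ and $(r,1)$ for $r\in R$ \cite{mihailova}.

\section{Dehn twists and splittings over $\Z$}\label{sec:sign}

Let $\rho:\pi_1(\Sigma_g)\to Q$ be a surjection. Write $\Mod(\rho)$ for the group of mapping classes that preserve $\ker\rho$, and let
\[
\Theta:\Mod(\rho)\to\Out(Q)
\]
be the induced action. If $\rho$ kills a simple closed curve $d$, then $T_d\in\ker\Theta$.

In this section $Q=A*_CB$, and we assume:
\begin{enumerate}[(H1)]
\item $C=\langle w\rangle$ is infinite cyclic, and is malnormal in $A$ and in $B$;
\item neither $A/\nc{w}$ nor $B/\nc{w}$ is cyclic.
\end{enumerate}
Let $\tau$ be the automorphism of $Q$ that is the identity on $A$ and conjugation by $w$ on $B$. An element of $Q$ is \emph{elliptic} if it is conjugate into $A$ or $B$.

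\begin{prop}\label{prop:sign}
The automorphism $\tau$ has infinite order in $\Out(Q)$. There is an integer $\mu$, depending only on $\rho$, such that every Dehn twist $T_d\in\Mod(\rho)$ with $\Theta(T_d)\in\langle\tau\rangle$ satisfies
\[
\Theta(T_d)\in\{1,\tau^\mu\}.
\]
\end{prop}

We first determine which conjugacy classes a power of $\tau$ can fix.

\begin{lem}\label{lem:fixed}
If $k\neq0$ and $\tau^k(x)$ is conjugate to $x$, then $x$ is elliptic.
\end{lem}
\begin{proof}
Suppose not. After conjugating, $x=a_1b_1\cdots a_nb_n$ with $n\geq1$, $a_i\in A-C$ and $b_i\in B-C$. For every $r$, the word
\[
\tau^{kr}(x)=a_1(w^{kr}b_1w^{-kr})\cdots a_n(w^{kr}b_nw^{-kr})
\]
is cyclically reduced and conjugate to $x$. By the conjugacy theorem for amalgams \cite[Theorem IV.2.8]{lyndon-schupp}, it is a $C$-conjugate of a cyclic permutation of $x$. Two values of $r$ give the same cyclic permutation. Since $\tau$ fixes $C$ pointwise, we obtain $j\neq0$ and $c_0\in C$ with $\tau^j(x)=c_0xc_0^{-1}$.

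Comparing the first two syllables of these reduced words gives $c_1,c_2\in C$ with
\[
a_1=c_0a_1c_1,\qquad w^jb_1w^{-j}=c_1^{-1}b_1c_2 .
\]
Malnormality in $A$ gives $c_0=c_1=1$. Then $b_1^{-1}w^jb_1\in C$, which contradicts malnormality in $B$.
\end{proof}

Suppose that $d$ separates $\Sigma_g$ into $Y_1$ and $Y_2$. Put the base point on $d$ and orient $d$ as $\partial Y_1$. Up to an inner automorphism, $T_d$ acts as the identity on $\pi_1(Y_1)$ and as conjugation by $d^\epsilon$ on $\pi_1(Y_2)$. Here $\epsilon=\pm1$ is a universal sign, because all our twists are right-handed. We conclude:
\begin{equation}\label{eq:twist}
\text{if }\rho(\pi_1Y_1)\leq A,\quad \rho(\pi_1Y_2)\leq B,\quad \rho(d)=w^j,\quad\text{then }T_d\in\Mod(\rho)\text{ and }\Theta(T_d)=\tau^{\epsilon j}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
By (H2) we have $A\neq C\neq B$, so $Q$ has a non-elliptic element. Lemma \ref{lem:fixed} then shows that no nonzero power of $\tau$ is inner.

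Let $\partial:H_2(Q)\to H_1(C)$ be the Mayer--Vietoris boundary map, and identify $H_1(C)$ with $\Z$ using $w$. Put
\[
\mu=\epsilon\,\partial\rho_*[\Sigma_g].
\]
Suppose that $\Theta(T_d)=\tau^k$ with $k\neq0$. We must show that $k=\mu$.

\medskip\noindent\emph{Step 1: The curve $d$ is separating.}
Let $Y$ be a component of $\Sigma_g$ cut along $d$. The twist $T_d$ fixes the conjugacy class of every loop in $Y$. By Lemma \ref{lem:fixed}, every element of $\rho(\pi_1Y)$ is elliptic. This group is finitely generated, so it fixes a vertex of the Bass--Serre tree \cite[Section I.6.5]{serre}.

If $d$ were nonseparating, $Q$ would be generated by $\rho(\pi_1Y)$ and one more element. Then one of
\[
Q/\nc{A}=B/\nc{w},\qquad Q/\nc{B}=A/\nc{w}
\]
would be cyclic, contrary to (H2).

\medskip\noindent\emph{Step 2: The curve $d$ induces the given splitting.}
Write $\Sigma_g=Y_1\cup_dY_2$, and let $\rho(\pi_1Y_i)$ fix the vertex $o_i$. The two subgroups generate $Q$, so by (H2) the vertices lie in different $Q$-orbits. Label the sides so that the stabilizer of $o_1$ is conjugate to $A$.

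Since $k\neq0$, we have $\rho(d)\neq1$. This element fixes the segment from $o_1$ to $o_2$. By (H1), no nontrivial element fixes two adjacent edges, so the segment is a single edge. After composing $\rho$ with an inner automorphism, the hypotheses of \eqref{eq:twist} hold for some $j$. Hence $k=\epsilon j$.

\medskip\noindent\emph{Step 3: The exponent is homological.}
The Mayer--Vietoris boundary map of $Y_1\cup_dY_2$ sends $[\Sigma_g]$ to $[d]$. By naturality, $\partial\rho_*[\Sigma_g]=j$. Inner automorphisms act trivially on $H_2(Q)$, so the normalization in Step 2 did not change this number. Therefore $k=\mu$.
\end{proof}

\section{Pushing the feet of a handle}\label{sec:block}

Let $P$ be a surface of genus $3$ with one boundary component, a base point $*\in\partial P$, and Lickorish curves $m_i,l_i,n_i$. We call $m_2$ the \emph{marked curve} of $P$. In this section we attach a subgroup of $\Mod(P)$ to each finite presentation $G=\langle\xi,\zeta\mid R\rangle$.

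\subsection{The pushing group}
Let $Y_1$ be the union of a neighborhood of $l_1$ with the pair of pants bounded by $m_1,n_1,m_2$. Define $Y_2$ in the same way from $l_3$ and $m_3,n_2,m_2$. These are two-holed tori that meet along $m_2$.

Collapsing $m_2$ turns $Y_i$ into a one-holed torus $S_i$ with a marked point $z_i$. The space $P/m_2$ is a genus-$2$ surface with one boundary component, containing $S_1$ and $S_2$, in which $z_1$ and $z_2$ are identified. The curve $l_2$ becomes an arc from $z_1$ to $z_2$ that crosses each $\partial S_i$ once. Join $*$ to the middle of this arc. Then
\[
\pi_1(P/m_2,*)=E_1*E_2*\langle t\rangle,\qquad E_i=\pi_1(S_i,z_i),
\]
where $t$ is represented by $l_2$. Choose bases $x_i,y_i$ of the free groups $E_i$ so that $\partial P$ represents the product of $[x_1,y_1]$ and $[x_2,y_2]$.

Let $\Delta_i$ be the kernel of the capping map $\Mod(Y_i)\to\Mod(S_i)$, which is the disk-pushing subgroup \cite[Section 4.2.5]{farb-margalit}. Let $\Delta\leq\Mod(P)$ be generated by the images of $\Delta_1$ and $\Delta_2$. There is a central extension
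\[
1\to\langle T_{m_2}\rangle\to\Delta\to E_1\times E_2\to1.
\]
An element lying over $(e_1,e_2)$ acts on $\pi_1(P/m_2,*)$ by fixing $E_1*E_2$ pointwise and sending
\begin{equation}\label{eq:push}
t\mapsto e_1^{-1}\,t\,e_2 .
\end{equation}

\begin{lem}\label{lem:block-gen}
The group $\Mod(P)$ is generated by $\Delta$ and $T_{l_2}$.
\end{lem}
\begin{proof}
Let $L=\langle\Delta,T_{l_2}\rangle$. The curves $m_1$ and $n_1$ become isotopic after capping $m_2$, so $T_{n_1}T_{m_1}^{-1}\in\Delta$. Conjugating $T_{l_2}$ by this element gives $T_{n_1}T_{l_2}T_{n_1}^{-1}$. By \eqref{eq:braid}, $T_{n_1}\in L$, and so $T_{m_1}\in L$.

The twist $T_{l_1}$ normalizes $\Delta$ and commutes with $T_{l_2}$, so it normalizes $L$. Thus $T_{l_1}T_{m_1}T_{l_1}^{-1}\in L$, and \eqref{eq:braid} gives $T_{l_1}\in L$. In the same way $T_{n_2},T_{m_3},T_{l_3}\in L$. Finally, $T_{m_2}\in\Delta$. So $L$ contains all the Lickorish twists.
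\end{proof}

\subsection{The subgroup attached to a presentation}
Define a surjection
\[
p:\pi_1(P,*)\to\pi_1(P/m_2,*)\to G,\qquad x_i\mapsto\xi,\quad y_i\mapsto\zeta,\quad t\mapsto1.
\]
It kills $m_2$ and $l_2$, and
\begin{equation}\label{eq:kappa}
p(\partial P)=[\xi,\zeta]^2 .
\end{equation}

Using the chosen bases, regard $M(G)$ as a subgroup of $E_1\times E_2$, and let $\widetilde M\leq\Delta$ be its preimage. Put
\[
H(G)=\langle\widetilde M,T_{l_2}\rangle\leq\Mod(P).
\]
A finite generating set $\mathcal M(G)$ of $H(G)$ can be computed from the presentation. It consists of $T_{m_2}$, $T_{l_2}$ and lifts of the standard generators of $M(G)$.

\begin{prop}\label{prop:block}
\begin{enumerate}[(a)]
\item \label{block-preserve} Every $\psi\in H(G)$ satisfies $p\circ\psi_*=p$.
\item \label{block-onto} Let $q$ be a homomorphism from $\Mod(P)$ to some group. Suppose that $G$ is trivial, or that $G$ has no nontrivial finite quotient and $q(\Delta)$ is virtually polycyclic. Then $q(H(G))=q(\Mod(P))$.
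\end{enumerate}
\end{prop}
\begin{proof}
Part \ref{block-preserve} holds for $\widetilde M$ by \eqref{eq:push}, and for $T_{l_2}$ because $p$ kills $l_2$.

For \ref{block-onto}, let $\Delta'\leq\Delta$ be the preimage of $E_1\times1$, and put $N=\Delta'\cap\widetilde M$. Then $N$ is normal in $\Delta'$ with quotient $G$, and $\Delta=\Delta'\widetilde M$. The group $q(\Delta')/q(N)$ is a quotient of $G$. In the second case it is also virtually polycyclic, hence residually finite. So in both cases it is trivial. Therefore $q(\widetilde M)=q(\Delta)$, and Lemma \ref{lem:block-gen} completes the proof.
\end{proof}

\section{Twisted fiber sums of the MCK fibration}\label{sec:sums}

In this section we prove Theorems \ref{thm:is} and \ref{thm:dense}. Fix $g\geq24$, so that $h=\lfloor g/2\rfloor\geq12$. Let $\eta$, $\varpi$ and $D$ be as in Section \ref{sec:background}.

\subsection{The groups $K_u$ and $\Gamma_u$}
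We first make some choices that do not depend on $u$.

In $\Sigma_h-D$ choose four copies $\bar P_1,\dots,\bar P_4$ of $P$ and $h-12$ one-holed tori, all disjoint. Their complement is planar. In this complement choose a curve $\bar c$ that separates $\bar P_1$, $\bar P_2$ and exactly one branch point from the other chosen subsurfaces and branch points. Then
\[
c=\varpi^{-1}(\bar c)
\]
is a single separating curve that double covers $\bar c$.

Each $\bar P_i$ has two disjoint lifts $P_i$ and $\eta(P_i)$, and we identify both with $P$. Each one-holed torus also has two lifts. If $g$ is odd, choose one more one-holed torus in $\varpi^{-1}(D)$. We call these subsurfaces of $\Sigma_g$ the \emph{blocks}. They are disjoint and their genera add up to $g$. List them as $V_1,\dots,V_k$ with $V_1=P_1$, and regard each $\Mod(V_j)$ as a subgroup of $\Mod(\Sigma_g)$.

By the change of coordinates principle, there is a system of Lickorish curves on $\Sigma_g$ in which the blocks carry consecutive groups of handles. Every curve of this system lies in a block, except for $k-1$ connecting curves $e_1,\dots,e_{k-1}$. The curve $e_j$ bounds a pair of pants together with a meridian in $V_j$ and a meridian in $V_{j+1}$.

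Choose $\phi_j\in\Mod(V_j)\Mod(V_{j+1})$ as follows. On a block of genus $3$ it carries this meridian to the marked curve, and on a block of genus $1$ it is the identity. Put $d_j=\phi_j(e_j)$. Let $\mathcal D$ consist of the curves $d_j$ and the Lickorish curves in the blocks of genus $1$.

Now let $u$ be a word in the generators of $\Lambda$, and let $G_u$ be as in Lemma \ref{lem:AR}. Let $\mathcal M_i\subset\Mod(P_i)$ be a copy of $\mathcal M(G_u)$, and let $H_i$ be the group it generates. Set
\[
\mathcal M=\{1\}\cup\mathcal M_1\cup\dots\cup\mathcal M_4\cup\{T_d:d\in\mathcal D\}.
\]
Write $\mathcal M^r$ for the set of products of $r$ elements of $\mathcal M$, and define
\[
K^{(r)}=\langle T_{\psi(v_i)} : \psi\in\mathcal M^r,\ 1\leq i\leq\nu\rangle,\qquad K_u=K^{(3g)},\qquad\Gamma_u=\langle K_u,T_c\rangle .
\]
The listed generators of $\Gamma_u$ are Dehn twists, and they can be computed from $u$. Concatenating the conjugates of the MCK relation by all $\psi\in\mathcal M^{3g}$ gives a positive relation. So \emph{$K_u$ is a monodromy group for every $u$}. Note also that
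\begin{equation}\label{eq:levels}
\eta\in K^{(0)},\qquad \psi K^{(r)}\psi^{-1}\leq K^{(r+1)}\quad\text{for all }\psi\in\mathcal M .
\end{equation}

\subsection{The images of $K_u$}

\begin{prop}\label{prop:onto}
Let $q:\Mod(\Sigma_g)\to\Phi$ be a surjective homomorphism. Suppose that $u=1$ in $\Lambda$, or that the pushing group $\Delta$ of each $P_i$ has virtually polycyclic image under $q$. Then $q(K_u)=\Phi$.
\end{prop}
\begin{proof}
Put $L_r=K^{(r)}\ker q$. The inclusions in \eqref{eq:levels} hold for these groups as well.

\medskip\noindent\emph{Step 1: Blocks of genus $3$.}
Fix $i$. For $\psi\in H_i$ write $\psi'=\eta\psi\eta^{-1}$. This class is supported in $\eta(P_i)$, so it commutes with $H_i$. If $\psi$ is a product of at most two elements of $\mathcal M_i$, then by \eqref{eq:levels}
\[
\delta(\psi):=[\psi,\eta]=\psi\,\psi'^{-1}\in K^{(2)}.
\]
For $\psi_1,\psi_2\in\mathcal M_i$ we compute
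\[
\delta(\psi_1)\,\delta(\psi_2)\,\delta(\psi_1\psi_2)^{-1}=[\psi_1'^{-1},\psi_2'^{-1}].
\]
Conjugation by $\delta(\psi)$ acts on $\eta H_i\eta^{-1}$ as conjugation by $\psi'^{-1}$. So $K^{(2)}$ contains the normal closure of these commutators in $\eta H_i\eta^{-1}$, which is $\eta[H_i,H_i]\eta^{-1}$. Since $\eta\in K^{(2)}$, it also contains $[H_i,H_i]$.

By Lemma \ref{lem:AR} and Proposition \ref{prop:block}\ref{block-onto}, we have $q(H_i)=q(\Mod(P_i))$. This group is perfect. Hence $L_2$ contains $\Mod(P_i)$ and $\Mod(\eta(P_i))$.

\medskip\noindent\emph{Step 2: The remaining curves.}
Suppose that $T_y\in L_r$ and that $d\in\mathcal D$ meets $y$ once. Then $T_dT_yT_d^{-1}\in L_{r+1}$, so $T_d\in L_{r+1}$ by \eqref{eq:braid}.

Assume inductively that $\Mod(V_j)\leq L_r$ with $r\geq2$. This holds for $j=1$ and $r=2$. The curve $d_j$ meets a curve in $V_j$ once, so $T_{d_j}\in L_{r+1}$. If $V_{j+1}$ has genus $3$, its mapping class group lies in $L_2$. If it has genus $1$, then its longitude meets $d_j$ once and its meridian meets the longitude once. In either case $\Mod(V_{j+1})\leq L_{r+3}$.

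There are at most $g$ blocks. So $L_{3g}$ contains every $\Mod(V_j)$ and every $T_{d_j}$. It therefore contains $T_{e_j}=\phi_j^{-1}T_{d_j}\phi_j$, and hence all the Lickorish twists.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:obstruction}
Suppose that $u\neq1$ in $\Lambda$. Then there is a homomorphism $\theta:\Gamma_u\to\Z$ with $\theta(K_u)=0$ and $\theta(T_c)=1$ that sends every Dehn twist in $\Gamma_u$ to $0$ or $1$.
\end{prop}
\begin{proof}
\emph{Step 1: The amalgam.}
The group $G_u$ is nontrivial and has no nontrivial finite quotient, so it is not abelian. It is torsion-free, so $\kappa=[\xi,\zeta]^2$ has infinite order. Take four copies $G_1,\dots,G_4$ of $G_u$, with elements $\kappa_i\in G_i$ corresponding to $\kappa$. Put
\[
A=G_1*G_2,\qquad B=G_3*G_4,\qquad Q=A*_{\langle w\rangle}B,\qquad w=\kappa_1\kappa_2=(\kappa_3\kappa_4)^{-1}.
\]

We check (H1) and (H2) for $A$; the case of $B$ is the same. On the Bass--Serre tree of $G_1*G_2$, the element $w$ translates an axis by the minimal distance $2$. The stabilizer of the axis is torsion-free and acts freely on edges, so it equals $\langle w\rangle$. An element that conjugates a nontrivial power of $w$ into $\langle w\rangle$ preserves the axis. This proves (H1). The quotient $A/\nc{w}$ is the amalgam of $G_1$ and $G_2$ along $\kappa_1=\kappa_2^{-1}$. It contains $G_1$, which proves (H2).

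\medskip\noindent\emph{Step 2: The surjection.}
Put the base point of $\Sigma_h$ on $\bar c$. The fundamental group of each side of $\bar c$ is the free product of the groups of the chosen subsurfaces on that side. We may choose the connecting paths so that $\bar c^{\pm1}$ is the ordered product of their boundary loops.

Map $\pi_1(\bar P_i)$ onto $G_i$ by $p$, and map the groups of the one-holed tori trivially. By \eqref{eq:kappa}, these maps define a surjection $\bar\rho:\pi_1(\Sigma_h)\to Q$ with $\bar\rho(\bar c)=w$. Let $\rho=\bar\rho\circ\varpi_*$, which is surjective by Lemma \ref{lem:mck-kernel}.

\medskip\noindent\emph{Step 3: The action of $\Gamma_u$.}
The map $\rho$ kills every $v_i$, every marked curve, and every loop in a block of genus $1$. Each $d_j$ bounds a pair of pants with two such curves, so $\rho$ kills $d_j$ too. Hence $\ker\Theta$ contains all $T_{v_i}$ and all $T_d$ with $d\in\mathcal D$.

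An element of $\mathcal M_i$ is supported in $P_i$ and preserves $p$, by Proposition \ref{prop:block}\ref{block-preserve}. By van Kampen's theorem it also lies in $\ker\Theta$. Therefore $K_u\leq\ker\Theta$.

The two sides of $c$ map into $A$ and $B$, and $\rho(c)=w^2$. By \eqref{eq:twist}, $\Theta(T_c)=\tau^{2\epsilon}$. Since $\tau$ has infinite order in $\Out(Q)$, the formula
\[
\Theta(f)=\tau^{2\epsilon\,\theta(f)}
\]
defines a homomorphism $\theta:\Gamma_u\to\Z$ with $\theta(K_u)=0$ and $\theta(T_c)=1$. Applying Proposition \ref{prop:sign} to $T_c$ gives $\mu=2\epsilon$. Applying it to an arbitrary Dehn twist $T_d\in\Gamma_u$ then gives $\theta(T_d)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:is}]
If $u=1$, apply Proposition \ref{prop:onto} to the identity map. It shows that $T_c\in K_u$, so $\Gamma_u=K_u$ is a monodromy group. If $u\neq1$, then $\Gamma_u$ is not a monodromy group, by Proposition \ref{prop:obstruction} and Lemma \ref{lem:basic}\ref{basic-hom}. An algorithm as in the theorem would therefore solve the word problem in $\Lambda$.
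\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix a word $u\neq1$ and let $K=K_u$. We have just seen that $\Gamma_u=\langle K,T_c\rangle$ is not a monodromy group. Since $K\leq\ker\theta$, it has infinite index in $\Gamma_u$. Proposition \ref{prop:onto} shows that $K$ maps onto every finite quotient of $\Mod(\Sigma_g)$.

It remains to treat $\Mod(\Sigma_g)/\mathcal J_k$. Let $m\in H_1(\Sigma_g;\Z)$ be the class of the marked curve of $P_i$. The pushing group of $P_i$ fixes $m$ and acts trivially on $m^\perp/\langle m\rangle$. So its image in $\Sp(2g,\Z)$ is unipotent, hence polycyclic. The group $\mathcal J_1/\mathcal J_k$ is finitely generated and nilpotent. Thus the pushing group has polycyclic image in $\Mod(\Sigma_g)/\mathcal J_k$, and Proposition \ref{prop:onto} applies again.
\end{proof}

\section{Subgroups containing the Torelli group}\label{sec:contains}

In this section we prove Theorem \ref{thm:contains}. Fix $g\geq3$, put $H=H_1(\Sigma_g;\Z)$, and let $\Psi:\Mod(\Sigma_g)\to\Sp(H)$ be the symplectic representation. A \emph{primitive transvection} is the image under $\Psi$ of a nonseparating Dehn twist. If $s$ is a primitive transvection, then $s-1$ has rank $1$ both over $\Q$ and modulo $2$.

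\subsection{A fibration with a large invariant subspace}

\begin{lem}\label{lem:seed}
There is a monodromy group whose image $\Omega\leq\Sp(H)$ has the following properties.
\begin{enumerate}[(a)]
\item $\Omega$ fixes pointwise a $4$-dimensional symplectic subspace $U\subset H\otimes\Q$.
\item There is a surjection $\sigma:\Omega\to(\Z/2)^r$, for some $r$, whose kernel contains no primitive transvection.
\end{enumerate}
\end{lem}
\begin{proof}
If all intersection numbers among the vanishing cycles are even, then the reduction of $\Omega$ modulo $2$ is generated by commuting involutions. In that case we can take $\sigma$ to be this reduction.

\medskip\noindent\emph{Case 1: $g\geq4$ is even.}
Use the MCK relation. The involution $\eta$ exchanges two complementary subsurfaces of genus $h\geq2$, so $H=H'\oplus\eta H'$. By Lemma \ref{lem:mck-kernel}, the classes of the vanishing cycles lie in $\{x-\eta x:x\in H'\}$. The intersection form on this sublattice is twice the form on $H'$, which gives (b). Its orthogonal complement is symplectic of dimension $2h\geq4$ over $\Q$ and is fixed by $\Omega$, which gives (a).

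\medskip\noindent\emph{Case 2: $g=3$.}
On a general abelian surface $S$ with a polarization of type $(1,2)$, the associated linear system is a Lefschetz pencil of genus $3$ \cite{barth,smith-torus}. Let $U_{\Z}\subset H$ be Poincar\'e dual to the image of $H^1(S;\Z)$. It is fixed by $\Omega$, and the intersection form on it has type $(1,2)$. This gives (a).

The sublattice $U_{\Z}$ is primitive, because $H\to H_1(S;\Z)$ is onto. Its orthogonal complement therefore has rank $2$ and the same determinant, namely $4$. So the form on the complement takes only even values. The vanishing cycles lie in this complement, which gives (b).

\medskip\noindent\emph{Case 3: $g=2n+3$ with $n\geq1$.}
Let $Z\to\CP^1$ be the hyperelliptic map of a curve of genus $2$. Pull back a general pencil in $|\mathcal O(n,2)|$ on $\CP^1\times\CP^1$ to $Z\times\CP^1$. Its smooth members are double covers of curves of genus $n-1$ branched at $12$ points, so they have genus $g$. Its singular members are nodal. The nodes lie over nodes of the original pencil and over simple tangencies with the branch lines. Blowing up the base points and perturbing to separate critical values gives a Lefschetz fibration $X\to S^2$, with fiber $F$.

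The projection $F\to Z$ has degree $2$ and extends over $X$. So $H^1(Z;\Q)$ pulls back to an invariant symplectic subspace of dimension $4$, which gives (a).

By the adjunction and blow-up formulas, $K_X+[F]$ is the pullback of $(n+1)K_Z$, which is divisible by $2$. Hence $X-F$ is spin. The monodromy therefore preserves a spin structure on the fiber, and so it preserves a quadratic refinement of the intersection form on $H/2H$. On the orthogonal group of such a form, the Dickson invariant $s\mapsto\rank(s-1)\bmod2$ is a homomorphism \cite[Chapter 11]{taylor}. It is nonzero on primitive transvections, which gives (b).
\end{proof}

\subsection{Coupling with a fiber product}
Fix $\Omega$, $U$ and $\sigma$ as in Lemma \ref{lem:seed}. Choose $s_1,\dots,s_r\in\Omega$ that map to the standard basis of $(\Z/2)^r$. Let $F$ be the free group on the generators of $\Lambda$ and $r$ new letters $t_1,\dots,t_r$. Let
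\[
M=M\bigl(\Lambda*\langle t_1,\dots,t_r\rangle\bigr)\leq F\times F
\]
be the fiber product.

Write $U$ as an orthogonal sum of symplectic planes $U_1$ and $U_2$. Consider the elements of $\Sp(H)$ that are trivial modulo $2$ and act as the identity on $U_i^\perp$. They form a group commensurable with $\SL(2,\Z)$, and we fix an embedding of $F$ in it. The group $\Omega$ acts only on the first summand of $U^\perp\oplus U_1\oplus U_2$, so we obtain an embedding
\[
\Omega\times F\times F\leq\Sp(H).
\]
For a word $u$ in the generators of $\Lambda$, define
\[
\Omega_u=\bigl\langle\,\ker\sigma\times1\times1,\ \ 1\times M,\ \ (s_j,[u,t_j],1)\text{ for }1\leq j\leq r\,\bigr\rangle .
\]

\begin{prop}\label{prop:transvections}
If $u=1$ in $\Lambda$, then $\Omega\leq\Omega_u$. If $u\neq1$, then $\Omega_u$ contains no primitive transvection.
\end{prop}
\begin{proof}
If $u=1$, then $([u,t_j],1)\in M$ for every $j$. So $\Omega_u$ contains every $s_j$ as well as $\ker\sigma$, and hence contains $\Omega$.

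Suppose that $u\neq1$. Then $u$ has infinite order in $\Lambda$. Let $z_1,\dots,z_r$ be a basis of $\Z^r$. Form the multiple HNN extension $E$ of $\Lambda\times\Z^r$ over the subgroup $\langle u\rangle\times\Z^r$, with relations
\[
t_jut_j^{-1}=uz_j^{-1},\qquad t_jz_it_j^{-1}=z_i .
\]
The group $\Z^r$ embeds in $E$ as a central subgroup. The natural map $\beta:F\to E$ kills the relators of $\Lambda$ and sends $[u,t_j]$ to $z_j$.

Consider the triples $(s,x,y)\in\Omega\times F\times F$ for which
\[
\beta(x)\beta(y)^{-1}\in\Z^r\qquad\text{and}\qquad\beta(x)\beta(y)^{-1}\equiv\sigma(s)\pmod 2 .
\]
They form a subgroup, because $\Z^r$ is central. This subgroup contains the generators of $\Omega_u$. Hence $(s,1,1)\in\Omega_u$ implies $s\in\ker\sigma$.

Now let $f\in\Omega_u$ be a primitive transvection. Since $f-1$ has rank $1$, the element $f$ is nontrivial on only one of $U^\perp$, $U_1$ and $U_2$. So it lies in one of the three factors. It is nontrivial modulo $2$, so that factor is $\Omega$. Then $f\in\ker\sigma$, which contradicts Lemma \ref{lem:seed}(b).
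\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contains}]
The Torelli group is finitely generated for $g\geq3$ \cite{johnson}. The group $\ker\sigma$ has finite index in $\Omega$, so it is finitely generated too. Fix lifts to $\Mod(\Sigma_g)$ of the generators of $\ker\sigma$, of the elements $s_j$, and of the bases of both copies of $F$. Substituting these lifts into the definition of $\Omega_u$ and adding generators of the Torelli group, we compute from $u$ a finite generating set of $\Psi^{-1}(\Omega_u)$.

If $u=1$, this group contains the monodromy group of Lemma \ref{lem:seed}. If $u\neq1$, it contains no nonseparating Dehn twist, so by Lemma \ref{lem:basic}\ref{basic-nonsep} it contains no monodromy group. An algorithm as in the theorem would therefore solve the word problem in $\Lambda$.
\end{proof}

\end{document}
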